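\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\xs}{x^\star}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\lzo}{$(L_0,L_1)$}

\title{Optimal Convergence of Clipped Accelerated SGD on Convex\\ \lzo-Smooth Functions from a Distance Bound Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
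\maketitle

\begin{abstract}
We study stochastic convex optimization under \lzo-smoothness when the smoothness and noise parameters are unknown. We give a clipped accelerated method whose only parameter is a bound $R$ on the distance to a minimizer. Under $\sigma$-sub-Gaussian noise, after any $T=\Omega(1+L_1R)$ gradient queries, its optimality gap is $O(L_0R^2/T^2+\sigma R\sqrt{\log(e/\delta)/T})$ with probability at least $1-\delta$. Up to an absolute constant, this matches the lower bound for methods that know every parameter. We extend the result to heavy-tailed noise of unknown scale and tail index. We also show that knowledge of $\sigma$ can replace knowledge of $R$ at a polylogarithmic cost, and that no method can do without both.
\end{abstract}

\section{Introduction}

Gradient clipping shortens a stochastic gradient whenever its norm passes a threshold. A common way to explain its benefit is the following condition of Zhang et al.~\cite{zhang}, which lets the curvature grow with the slope.

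\begin{definition}\label{def:lzo}
A twice-differentiable $f:\R^d\to\R$ is \lzo-smooth if $\norm{\nabla^2f(x)}\le L_0+L_1\norm{\nabla f(x)}$ for all $x$.
\end{definition}

At distance $R$ from a minimizer, the curvature of such a function can be exponential in $L_1R$. Gaash, Levy and Carmon~\cite{gaash} showed that clipped SGD avoids this factor on convex problems. Under $\sigma$-sub-Gaussian noise, their main theorem gives optimality gap $\epsilon$ with probability $1-\delta$ after $\widetilde O((L_1R)^2+L_0R^2/\epsilon+\sigma^2R^2/\epsilon^2)$ queries. Later work accelerated this bound. Rudomanov et al.~\cite[Theorem 2.6]{everest4} proved that for $\delta\le1/4$ and $\epsilon\le L_0R^2/4$ the minimax number of queries is
\begin{equation}\label{eq:minimax}
\Theta\left(1+L_1R+\sqrt{\frac{L_0R^2}{\epsilon}}+\frac{\sigma^2R^2}{\epsilon^2}\log\frac e\delta\right).
\end{equation}

\paragraph{Motivation for studying unknown parameters.}
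The method that attains \eqref{eq:minimax} is given $L_0,L_1,\sigma,R,\epsilon$ and $\delta$. The methods of~\cite{gaash}, including the adaptive one, compute their thresholds from $L_0$ and $\sigma$. These constants are worst-case bounds over points that the method has not yet seen, so they are rarely available. A grid search multiplies the cost by the size of the grid. It must also compare candidates without function values and under noise of unknown size. Gaash et al.\ pose tuning-free methods as an open direction. We ask how much a method must know in order to attain \eqref{eq:minimax}.

\paragraph{Our contribution.}
\begin{itemize}
\item We show that $R$ suffices (Theorem~\ref{thm:main}). One method, given only the initial point and $R$, attains \eqref{eq:minimax} for all $L_0,L_1,\sigma,\epsilon$ and $\delta$ at once. It loses no logarithmic factor, uses no function values and needs no budget in advance. Compared with the main theorem of~\cite{gaash}, the smooth term is accelerated, the burn-in is linear in $L_1R$, and the factors of $\log T$ disappear.
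\item We treat noise that has only a $p$th moment, where $p\in(1,2]$ and the noise scale are unknown (Theorem~\ref{thm:heavy}). The same method is optimal in expectation. After its gradient samples are trimmed, it is optimal with high probability for every polynomially small $\delta$.
\item We show that a method with no knowledge at all cannot exist (Theorem~\ref{thm:distance}). If both the distance and $\sigma$ are unknown, the rate is unattainable. If only $\sigma$ is known, it is attainable up to polylogarithmic factors.
\end{itemize}
Our absolute constants are large, and we make no claim about practical performance.

Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:analysis} presents the methods, the theorems and proof sketches, and Section~\ref{sec:conclusion} concludes. Complete proofs are in the appendices.

\section{Related work}\label{sec:related}

\paragraph{Convex \lzo-smooth optimization with exact gradients.}
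Gorbunov et al.~\cite{gorbunov} and Vankov et al.~\cite{vankov} analyze clipped and accelerated methods. Tyurin~\cite{tyurin} obtains the term $\sqrt{L_0R^2/\epsilon}$ with one gradient per iteration, and Borodich and Kovalev~\cite{borodich} obtain it with adaptive step sizes. Rudomanov et al.~\cite{everest1} give lower bounds that involve $L_1$.

\paragraph{Stochastic gradients.}
El Bakkali El Kadi et al.~\cite{kadi} extend the analysis of clipped SGD to heavy tails and a single sample per step. Accelerated stochastic methods appear in~\cite{dvinskikh,kadi2,lobanov}. The closest work is~\cite{everest4}. Besides \eqref{eq:minimax}, it determines the complexity under a $p$th moment bound for polynomially small $\delta$, using a method that knows $p$ and the noise scale. To our knowledge, no earlier method attains either bound without being told the smoothness and noise parameters.

\paragraph{Adaptive methods.}
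For functions with a Lipschitz gradient, UniXGrad~\cite{kavis} and the methods of Rodomanov et al.~\cite{rodomanov} adapt to smoothness and noise on a bounded domain. U-DoG~\cite{udog} also adapts to the distance, given a noise bound. Applied to our class, these guarantees involve a Lipschitz constant that can be exponential in $L_1R$. Liu~\cite{liu} shows that AdaGrad adapts to heavy tails in expectation. Limits on adapting to distance and noise together are proved in~\cite{attia,carmonhinder,khaled}.

\paragraph{Techniques that we borrow.}
Our inner loop combines the extragradient AdaGrad step of UniXGrad, which builds on~\cite{rakhlin}, with the momentum damping of Carmon et al.~\cite{damping}. From~\cite{gaash} we take two ideas: computing the clipping weight from a separate sample, and replacing $L_1$ by the largest value that the budget can handle. A normalized warm start followed by an accelerated phase with capped weights is the structure of~\cite{everest4}. Our trimming rule combines the robust center of~\cite{nemirovski,hsu}, truncation around a center as in~\cite{nazin}, and the order-statistic filter of van Erven et al.~\cite{vanerven}. The new ingredients are a threshold tied to the AdaGrad step size, a count of clipped steps that needs no knowledge of the noise level, and the resulting bound for every noise sequence.

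\section{Analysis}\label{sec:analysis}

\paragraph{Notation.}
Norms are Euclidean, $\ball(x,r)$ is a closed ball, and $\Proj$ is the projection onto $\ball(x_0,R)$. We write $\Delta(x):=f(x)-f(\xs)$. The letter $C$ denotes absolute constants that may change between occurrences, while $C_0:=4\cdot10^7$ is fixed.

\paragraph{Problem setting.}
We minimize $f:\R^d\to\R$ from an initial point $x_0$. The $i$th call to the oracle $\G$, made at a point $x$, returns $\nabla f(x)+\xi_i$. We write $\E_i$ for expectation conditional on everything before this response, and assume $\E_i\xi_i=0$.

\begin{assumption}\label{as:convex}
The function $f$ is convex and has a minimizer $\xs$ with $\norm{x_0-\xs}\le R$.
\end{assumption}
\begin{assumption}\label{as:smooth}
The function $f$ is differentiable, and all $x,w$ satisfy
\[
\norm{\nabla f(w)-\nabla f(x)}\le\big(L_0+L_1\norm{\nabla f(x)}\big)\norm{w-x}\,e^{L_1\norm{w-x}}.
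\]
\end{assumption}
\begin{assumption}[Sub-Gaussian noise]\label{as:light}
For all $i$, $\E_i\exp(\norm{\xi_i}^2/\sigma^2)\le e$. For $\sigma=0$ this means $\xi_i=0$.
\end{assumption}
\begin{assumption}[Heavy-tailed noise]\label{as:heavy}
For some $p\in(1,2]$ and all $i$, $\E_i\norm{\xi_i}^p\le\sigma^p$.
\end{assumption}

\paragraph{Notes on the assumptions.}
Definition~\ref{def:lzo} implies Assumption~\ref{as:smooth}, and so does the first-order definition used in~\cite{everest4} (see Appendix~\ref{app:smooth}). The lower bounds of~\cite{everest4} therefore apply to our class. Theorems~\ref{thm:main} and~\ref{thm:heavy} use Assumption~\ref{as:smooth} only on $\ball(x_0,3R)$. Since our methods see neither $L_0$ nor $L_1$, the guarantees hold for the best pair that is valid on this ball.

\paragraph{Algorithms.}
Algorithm~\ref{alg:epoch} runs one epoch of an accelerated method with momentum parameter $\theta$. Each iteration draws two samples. The first, $g_t^c$, determines the clipping weight $\alpha_t$ and a trial step. The second, $g_t$, is drawn after the trial step and determines the update. The weight $\alpha_t$ scales both the step and the momentum. We call iteration $t$ \emph{clipped} if $\alpha_t<1$.

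\begin{algorithm}[ht]
\caption{$\textsc{Epoch}(y_0,N,\theta,n,\beta)$}\label{alg:epoch}
\begin{algorithmic}[1]
\State $\bar g\gets$ the mean of $n$ calls to $\G(y_0)$; \textbf{if} $\bar g=0$ \textbf{then return} $y_0$
\State $z_0\gets x_0$, \ $A_0\gets1$, \ $\Lambda_0\gets\beta\norm{\bar g}/R$
\For{$t=0,\dots,n-1$}
\State $q_t\gets(y_t+\theta z_t)/(1+\theta)$, \ $g_t^c\gets\G(q_t)$
\State $c_t\gets R\Lambda_t/(N\theta^2A_t)$, \ $\alpha_t\gets\min\{1,c_t/\norm{g_t^c}\}$, \ $a_t\gets\alpha_t\theta A_t$ \Comment{$\alpha_t=1$ if $g_t^c=0$}
\State $v_t\gets z_t-a_tg_t^c/\Lambda_t$
\State $w_t\gets(y_t+\theta v_t)/(1+\theta)$, \ $g_t\gets\G(w_t)$
\State $z_{t+1}\gets\Proj(z_t-a_tg_t/\Lambda_t)$
\State $A_{t+1}\gets A_t+a_t$, \ $y_{t+1}\gets(A_ty_t+a_tv_t)/A_{t+1}$
\State $\Lambda_{t+1}\gets\big(\Lambda_t^2+\frac{a_t^2}{R^2}\big(\norm{g_t-g_t^c}^2+\frac1{400}\norm{g_t^c}^2\big)\big)^{1/2}$
\EndFor
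\State \Return $y_n$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} works in rounds of growing size $N$. A round consists of a warm start by normalized SGD and the epochs of Table~\ref{tab:epochs}. We write $\bar x_T$ for the value of $\bar x$ after $T$ oracle calls.

\begin{algorithm}[ht]
\caption{Clipped accelerated SGD with input $x_0$ and $R$}\label{alg:main}
\begin{algorithmic}[1]
\State $\bar x\gets x_0$
\For{$J=0,1,2,\dots$ and $N=16^J$}
\For{$t=0,\dots,N-1$}
\State $h_t\gets\G(x_t)$, \ $x_{t+1}\gets\Proj\big(x_t-\frac R{\sqrt N}\frac{h_t}{\norm{h_t}}\big)$ \Comment{$x_{t+1}=x_t$ if $h_t=0$}
\EndFor
\State $y\gets x_\tau$, where $\tau<N$ minimizes $\norm{h_\tau}$ \label{line:warm}
\State \textbf{for} each epoch of Table~\ref{tab:epochs}, in order, \textbf{do} $y\gets\textsc{Epoch}(y,N,\theta,n,\beta)$
\State $\bar x\gets y$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{table}[ht]
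\centering
\caption{The epochs in the round with $N=16^J$.}\label{tab:epochs}
\begin{tabular}{lccc}
\toprule
& momentum $\theta$ & length $n$ & initial scale $\beta$\\
\midrule
one fast epoch & $1/\sqrt N$ & $6000N$ & $1$\\
slow epochs $j=J,J-1,\dots,0$ & $2^j/N$ & $6000N/2^j$ & $1/N$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Light-tailed noise}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:convex}, \ref{as:smooth} and~\ref{as:light} hold. For every $T\ge C_0(1+L_1R)$ and every $\delta\in(0,1)$, Algorithm~\ref{alg:main} satisfies, with probability at least $1-\delta$,
\[
f(\bar x_T)-f(\xs)\le C\left(\frac{L_0R^2}{T^2}+\sigma R\sqrt{\frac{\log(e/\delta)}T}\right).
\]
\end{theorem}

Solving for $T$ gives the upper bound in \eqref{eq:minimax}. Thus both terms and the burn-in are optimal, even among methods that know all parameters.

\paragraph{Proof sketch.}
The optimization argument uses no probability. We attach to the $i$th oracle call a vector $b_i$:
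\begin{itemize}
\item $b_i=(y_0-\xs)/(3R)$ if the call contributes to $\bar g$;
\item $b_i=\alpha_t(v_t-\xs)/(3R)$ if the call produces $g_t$;
\item $b_i=0$ otherwise.
\end{itemize}
Each $b_i$ is determined before the $i$th response, and $\norm{b_i}\le1$ by Appendix~\ref{app:lemmas}. Define
\begin{equation}\label{eq:VM}
V:=\Big(\sum_{i\le T}\norm{\xi_i}^2\Big)^{1/2},\qquad M:=\max_{l\le T}\Big|\sum_{i\le l}\ip{\xi_i}{b_i}\Big|.
\end{equation}

\begin{proposition}\label{prop:path}
Suppose that Assumptions~\ref{as:convex} and~\ref{as:smooth} hold and $T\ge C_0(1+L_1R)$. For every sequence of responses, unbiased or not,
\[
\Delta(\bar x_T)\le C\left(\frac{L_0R^2}{T^2}+\frac{R(V+M)}T\right).
\]
\end{proposition}

Theorem~\ref{thm:main} follows from standard tail bounds on $V$ and $M$. To prove the proposition, consider the last completed round, which has $N=\Theta(T)$. Let $r=R/N$ and $\varepsilon_N=L_0r^2+r(V+M)$. There are three steps.

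First, clipping keeps $w_t$ within distance $r$ of $q_t$. Over this distance, the gradient changes by at most $2L_0\norm{w_t-q_t}$ plus one twentieth of its norm. The negative term in the extragradient inequality pays for the second part, however large the gradient is. This gives (Lemma~\ref{lem:potential})
\[
A_n\Delta(y_n)+R^2\Lambda_n\le\Delta(y_0)+9R^2\Lambda_0+A_n\Err,\qquad\Err=540(N\theta)^2\varepsilon_N.
\]

Second, we need $A_n$ to be large, and clipped iterations slow its growth. However, each of them multiplies $\Lambda_t$ by a definite factor, and the display also bounds $\Lambda_n$. So either $\Delta(y_n)=O(\Err)$ already, or half of the iterations are unclipped and $A_n\ge e^{\theta n/4}$ (Lemma~\ref{lem:contract}). The method never has to find out which case occurs, so it needs no estimate of $\Err$.

Third, we chain the stages. The warm start leaves a gap of $e^{O(\sqrt N)}\varepsilon_N$, and the fast epoch reduces it to $O(N\varepsilon_N)$. Slow epoch $j$ divides the gap by $16$ and adds $O(4^j\varepsilon_N)$. Both the added errors and the epoch lengths form geometric series, so no logarithm is lost.

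\subsection{Heavy-tailed noise}

Fix a budget $T$ and $\delta\in(0,1)$. Let $k=\lceil\log(4/\delta)\rceil$, suppose that $T\ge11k$, and let
\[
m=\left\lceil\frac{2(k+\log T)}{\log(T/(4k))}\right\rceil=O\left(1+\frac k{\log(T/k)}\right).
\]
The \emph{trimmed oracle} keeps a list of distances, initially empty, which persists between queries. It answers a query $x$ as follows.
\begin{enumerate}
\item Draw $m$ samples from $\G(x)$. Among all balls that are centered at a sample and contain more than $m/2$ samples, take a smallest one. Call its center $\mu$.
\item For each sample $G$ in turn, add $\norm{G-\mu}$ to the list. Let $\tau$ be the $(3k+1)$th largest entry of the list, or $0$ if there is none. If $\norm{G-\mu}>2\tau$, replace $G$ by $\mu$.
\item Return the mean of the resulting $m$ vectors.
\end{enumerate}

\begin{theorem}\label{thm:heavy}
Suppose that Assumptions~\ref{as:convex}, \ref{as:smooth} and~\ref{as:heavy} hold.
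\begin{enumerate}
\item[(a)] If $T\ge C_0(1+L_1R)$, Algorithm~\ref{alg:main} satisfies
\[
\E\,\Delta(\bar x_T)\le C\left(\frac{L_0R^2}{T^2}+\frac{\sigma R}{T^{1-1/p}}\right).
\]
\item[(b)] Let $T\ge\max\{11k,\,2C_0m(1+L_1R)\}$, and run Algorithm~\ref{alg:main} for $\lfloor T/m\rfloor$ calls to the trimmed oracle. With probability at least $1-\delta$, its output satisfies
\[
\Delta(\bar x)\le C\left(\frac{m^2L_0R^2}{T^2}+\sigma R\Big(\frac kT\Big)^{1-1/p}\right).
\]
\end{enumerate}
\end{theorem}

Neither method uses $L_0,L_1,\sigma$ or $p$. If $\delta\ge T^{-a}$, then $m$ is bounded in terms of $a$ alone. In this case part (b) matches the minimax complexity of~\cite[Theorem 5.2]{everest4}, up to constants depending on $p$ and $a$. For smaller $\delta$, the noise term keeps its form and only the deterministic terms pay the factor $m$.

Both parts follow from Proposition~\ref{prop:path}. For (b), we show that trimming changes $V$ and $M$ little compared with truncating the noise at the unknown level $\sigma(T/k)^{1/p}$.

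\subsection{Unknown distance}

Let $R_0:=\norm{x_0-\xs}$.

\begin{theorem}\label{thm:distance}
\leavevmode
\begin{enumerate}
\item[(a)] Let $K>0$ and $T\ge\sqrt{10K}$. For every randomized method that makes $T$ calls and is given neither $R_0$ nor $\sigma$, there are a convex $(1,0)$-smooth $f:\R\to\R$ with $R_0\ge1$ and an unbiased oracle with $|\xi_i|\le\sigma$ such that
\[
\P\big(\Delta(\bar x)\le K(R_0^2/T^2+\sigma R_0)\big)<2/3.
\]
\item[(b)] There is a method with input $x_0,\sigma,T,\delta$ and any $r_0>0$ that makes at most $T$ calls and has the following guarantee. Let $R=\max\{R_0,r_0\}$ and $\lambda=\lceil\log_2(2R/r_0)\rceil$. If Assumptions~\ref{as:convex}, \ref{as:smooth} and~\ref{as:light} hold and $T\ge16C_0\lambda^2(1+L_1R)$, then with probability at least $1-\delta$,
\[
\Delta(\bar x)\le C\left(\frac{\lambda^4L_0R^2}{T^2}+\frac{\lambda\sigma R\log(T/\delta)}{\sqrt T}\right).
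\]
\end{enumerate}
\end{theorem}

Part (a) adapts the rare-event constructions of~\cite{attia,carmonhinder,khaled} to our statement. For part (b), we run Algorithm~\ref{alg:main} on a grid of radii, a device also used in~\cite{attia}. After each run, we move toward its output for as long as the slope is significantly negative. With high probability these moves never increase $f$, so runs with a wrong radius do no harm.

\section{Conclusion}\label{sec:conclusion}

Given a distance bound, adapting to \lzo-smoothness and sub-Gaussian noise costs only a constant factor, throughout the range of \eqref{eq:minimax}. Some knowledge of the distance or of the noise is necessary.

We leave three questions open. We do not claim that the logarithmic factors in Theorem~\ref{thm:distance}(b) are optimal. The same goes for the factor $m$ in Theorem~\ref{thm:heavy}(b) when $\delta$ is smaller than any inverse polynomial. Finally, we give no guarantee for $T<C_0(1+L_1R)$, although targets $\epsilon$ far above $L_0R^2$ may be reachable with fewer queries.

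\appendix

\section{Lemmas for \texorpdfstring{\lzo}{(L0,L1)}-smooth functions}\label{app:smooth}

Let $\nu$ be a unit vector and $\phi(s)=\norm{\nabla f(x+s\nu)-\nabla f(x)}$. Under Definition~\ref{def:lzo}, or for the class of~\cite[Lemma 2.2]{everest4},
\[
\phi(s)\le\big(L_0+L_1\norm{\nabla f(x)}\big)s+L_1\int_0^s\phi(t)\,dt.
\]
Gr\"onwall's inequality then gives Assumption~\ref{as:smooth}. We use three standard consequences.

\begin{lemma}\label{lem:smooth}
Suppose that Assumptions~\ref{as:convex} and~\ref{as:smooth} hold, and let $r>0$ satisfy $L_1r\le1/40$.
\begin{enumerate}
\item[(a)] For all $u$, $\Delta(\xs+u)\le\frac12L_0\norm u^2e^{L_1\norm u}$.
\item[(b)] If $\norm{w-x}\le r$, then $\norm{\nabla f(w)-\nabla f(x)}\le2L_0\norm{w-x}+\frac1{20}\norm{\nabla f(x)}$.
\item[(c)] For all $x$, $r\norm{\nabla f(x)}\le2\Delta(x)+2L_0r^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Assumption~\ref{as:smooth} at $x=\xs$, where the gradient vanishes, and integrate. Part (b) follows from $e^{1/40}\le2$. For (c), we may assume $\nabla f(x)\ne0$. Let $\nu$ be its direction. Integrating (b) gives
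\[
0\le\Delta(x-r\nu)\le\Delta(x)-r\norm{\nabla f(x)}+L_0r^2+\tfrac r{20}\norm{\nabla f(x)}.\qedhere
\]
\end{proof}

\section{Lemmas on probability}

We use two classical facts. Ville's inequality states that a nonnegative supermartingale started at $1$ ever exceeds $e^k$ with probability at most $e^{-k}$. Davis's inequality~\cite{davis} states that real martingale differences $X_i$ satisfy $\E\max_l|\sum_{i\le l}X_i|\le C\,\E(\sum_iX_i^2)^{1/2}$.

\begin{lemma}\label{lem:prob}
Let $b_1,\dots,b_T$ be predictable vectors of norm at most $1$, and define $V,M$ by \eqref{eq:VM}.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{as:light}, for all $k>0$, we have $\P(V^2>\sigma^2(T+k))\le e^{-k}$ and $\P(M>2\sigma\sqrt{Tk})\le2e^{-k}$.
\item[(b)] Under Assumption~\ref{as:heavy}, $\E[V+M]\le C\sigma T^{1/p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\sigma>0$. Let $X_i=\ip{\xi_i}{b_i}$.

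(a) The first bound is Markov's inequality applied to $\E e^{V^2/\sigma^2}\le e^T$. For the second, we claim that $\E_ie^{sX_i}\le e^{s^2\sigma^2}$ for all real $s$. If $|s|\sigma\le1$, this follows from $e^x\le x+e^{x^2}$ and Jensen's inequality. Otherwise it follows from $sX_i\le s^2\sigma^2/2+X_i^2/(2\sigma^2)$ and $\E_ie^{X_i^2/(2\sigma^2)}\le e^{1/2}$. Now apply Ville's inequality to $\exp(s\sum_{i\le l}X_i-ls^2\sigma^2)$ with $s=\pm\sqrt{k/T}/\sigma$.

(b) Since $V\le(\sum_i\norm{\xi_i}^p)^{1/p}$, Jensen's inequality gives $\E V\le\sigma T^{1/p}$. Davis's inequality gives $\E M\le C\,\E V$.
\end{proof}

\section{Lemmas for proving Theorem~\ref{thm:main}}\label{app:lemmas}

Every epoch in Table~\ref{tab:epochs} has $1/N\le\theta\le1$. Write $u_t:=\norm{v_t-z_t}$. The definition of $\alpha_t$ gives
\begin{equation}\label{eq:u}
u_t=\frac{a_t\norm{g_t^c}}{\Lambda_t}\le\frac R{N\theta}\le R,\qquad\text{with }u_t=\frac R{N\theta}\text{ if $t$ is clipped.}
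\end{equation}
Since $z_t\in\ball(x_0,R)$, induction shows that all points $v_t,y_t,q_t,w_t$ and all outputs lie in $\ball(x_0,2R)$. Under Assumption~\ref{as:convex}, this gives $\norm{b_i}\le1$.

In the rest of this appendix, Assumptions~\ref{as:convex} and~\ref{as:smooth} hold and the responses are arbitrary. We fix a round that ends within the first $T$ calls and satisfies $L_1R\le N/40$. We set
\[
r:=R/N,\qquad\varepsilon_N:=L_0r^2+r(V+M).
\]
Lemma~\ref{lem:smooth} applies with this $r$. Any sum of the terms $\ip{\xi_i}{b_i}$ over consecutive calls has absolute value at most $2M$.

The first lemma is Nesterov's argument for normalized steps~\cite[Section 3.2]{nesterov}, with noise. A version with known parameters is~\cite[Lemma 3.1]{everest4}.

\begin{lemma}\label{lem:warm}
The point $y$ chosen in line~\ref{line:warm} of Algorithm~\ref{alg:main} satisfies $\Delta(y)\le10N^{3/2}e^{\sqrt N/20}\varepsilon_N$.
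\end{lemma}
\begin{proof}
Let $s=R/\sqrt N$. We claim that
\begin{equation}\label{eq:warm}
\norm{h_\tau}\le2L_0s\,e^{\sqrt N/20}+4\sqrt N\,V.
\end{equation}
This is clear if some $h_t$ is zero. Otherwise let $\nu_t=h_t/\norm{h_t}$. Summing
\[
\norm{x_{t+1}-\xs}^2\le\norm{x_t-\xs}^2-2s\ip{\nu_t}{x_t-\xs}+s^2
\]
over $t<N$ shows that some $t$ has $\ip{\nu_t}{x_t-\xs}\le s$. For this $t$, let $x'=\xs+2s\nu_t$, so that $\norm{x'-x_t}\le4R$. Convexity and $\Delta(x_t)\ge0$ give
\[
\Delta(x')\ge\ip{\nabla f(x_t)}{x'-x_t}\ge\ip{h_t}{x'-x_t}-4RV\ge s\norm{h_t}-4RV.
\]
Lemma~\ref{lem:smooth}(a) gives $\Delta(x')\le2L_0s^2e^{\sqrt N/20}$. Since $\norm{h_\tau}\le\norm{h_t}$, this proves \eqref{eq:warm}. Finally,
\[
\Delta(y)\le2R\norm{\nabla f(y)}\le2R(\norm{h_\tau}+V)\le4N^{3/2}e^{\sqrt N/20}L_0r^2+10N^{3/2}rV.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:potential}
Consider an epoch with $\bar g\ne0$, and let $\Err:=540(N\theta)^2\varepsilon_N$. Then
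\[
A_n\Delta(y_n)+R^2\Lambda_n\le\Delta(y_0)+9R^2\Lambda_0+A_n\Err.
\]
\end{lemma}
\begin{proof}
Write $\zeta_t=g_t-\nabla f(w_t)$, $\zeta_t^c=g_t^c-\nabla f(q_t)$, $d_t=a_t\norm{g_t-g_t^c}$ and $Q=\sum_{t<n}\Lambda_tu_t^2$.

\emph{Step 1: reduction to regret.} By convexity,
\[
\Delta(w_t)\le\Delta(y_t)+\ip{\nabla f(w_t)}{w_t-y_t},\qquad\Delta(w_t)\le\ip{\nabla f(w_t)}{w_t-\xs}.
\]
Adding $\theta$ times the second inequality to the first gives
\[
(1+\theta)\Delta(w_t)\le\Delta(y_t)+\theta\ip{\nabla f(w_t)}{v_t-\xs}.
\]
The update satisfies $A_{t+1}y_{t+1}=(1-\alpha_t)A_ty_t+\alpha_t(1+\theta)A_tw_t$, and the two coefficients on the right sum to $A_{t+1}$. Hence
\[
A_{t+1}\Delta(y_{t+1})\le A_t\Delta(y_t)+a_t\ip{\nabla f(w_t)}{v_t-\xs}.
\]
The sequence $A_t$ is positive and nondecreasing, so summation by parts gives
\[
\Big|\sum_{t<n}a_t\ip{\zeta_t}{v_t-\xs}\Big|\le\theta A_n\max_{l<n}\Big|\sum_{t=l}^{n-1}\alpha_t\ip{\zeta_t}{v_t-\xs}\Big|\le6\theta A_nRM.
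\]
Therefore
\begin{equation}\label{eq:otb}
A_n\Delta(y_n)\le\Delta(y_0)+\sum_{t<n}a_t\ip{g_t}{v_t-\xs}+6\theta A_nRM.
\end{equation}

\emph{Step 2: the regret.} Let $D_t=\norm{z_t-\xs}\le2R$ and $s_t=\norm{v_t-z_{t+1}}\le3R$. The optimality condition of the projection, the definition of $v_t$ and the Cauchy--Schwarz inequality give, respectively,
\begin{align*}
a_t\ip{g_t}{z_{t+1}-\xs}&\le\tfrac{\Lambda_t}2\big(D_t^2-D_{t+1}^2-\norm{z_{t+1}-z_t}^2\big),\\
a_t\ip{g_t^c}{v_t-z_{t+1}}&=\tfrac{\Lambda_t}2\big(\norm{z_{t+1}-z_t}^2-u_t^2-s_t^2\big),\\
a_t\ip{g_t-g_t^c}{v_t-z_{t+1}}&\le d_ts_t.
\end{align*}
The left-hand sides add up to $a_t\ip{g_t}{v_t-\xs}$. Since $d_t^2\le R^2(\Lambda_{t+1}^2-\Lambda_t^2)\le2R^2\Lambda_{t+1}(\Lambda_{t+1}-\Lambda_t)$,
\[
d_ts_t-\frac{\Lambda_t}2s_t^2\le\frac{d_t^2}{2\Lambda_{t+1}}+\frac{\Lambda_{t+1}-\Lambda_t}2s_t^2\le\frac{11}2R^2(\Lambda_{t+1}-\Lambda_t).
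\]
Also $\sum_{t<n}\frac{\Lambda_t}2(D_t^2-D_{t+1}^2)\le2R^2\Lambda_n$, because $\Lambda_t$ is nondecreasing. Thus
\begin{equation}\label{eq:regret}
\sum_{t<n}a_t\ip{g_t}{v_t-\xs}\le8R^2\Lambda_n-\frac Q2.
\end{equation}

\emph{Step 3: the growth of $\Lambda_t$.} By \eqref{eq:u}, $\norm{w_t-q_t}\le\theta u_t\le r$. Lemma~\ref{lem:smooth}(b) gives
\[
\norm{g_t-g_t^c}\le2L_0\theta u_t+\tfrac1{20}\norm{g_t^c}+e_t,\qquad e_t:=\norm{\zeta_t}+\tfrac{21}{20}\norm{\zeta_t^c}.
\]
Note that $2\sum_te_t^2\le9V^2$. Let $B=40L_0\theta^2A_n$. Using $a_t\le\theta A_n$ and $a_t\norm{g_t^c}=\Lambda_tu_t$, we get $d_t\le\frac1{20}(B+\Lambda_t)u_t+\theta A_ne_t$. Consequently,
\begin{equation}\label{eq:increment}
R^2(\Lambda_{t+1}^2-\Lambda_t^2)=d_t^2+\frac{\Lambda_t^2u_t^2}{400}\le\frac9{400}\max\{B,\Lambda_t\}^2u_t^2+2\theta^2A_n^2e_t^2.
\end{equation}
If $\Lambda_t<B$, then \eqref{eq:increment} and $u_t\le R$ give $\Lambda_{t+1}^2\le2B^2+2\theta^2A_n^2e_t^2/R^2$. Apply this at the last $t<n$ with $\Lambda_t<B$, if there is one. At all subsequent steps, or at all steps if there is none, apply \eqref{eq:increment} with $\max\{B,\Lambda_t\}^2\le\Lambda_n\Lambda_t$. The result is
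\[
\Lambda_n^2\le\Lambda_0^2+2B^2+\frac{9Q}{400R^2}\Lambda_n+\frac{9\theta^2A_n^2V^2}{R^2}.
\]
For $b,c\ge0$, the inequality $X^2\le bX+c$ implies $X\le b+\sqrt c$. So
\begin{equation}\label{eq:Lambda}
R^2\Lambda_n\le\frac9{400}Q+R^2\Lambda_0+60L_0R^2\theta^2A_n+3\theta A_nRV.
\end{equation}

\emph{Step 4: conclusion.} Substitute \eqref{eq:regret} into \eqref{eq:otb}, add $R^2\Lambda_n$ to both sides, and bound $9R^2\Lambda_n$ by \eqref{eq:Lambda}. The coefficient of $Q$ is $\frac{81}{400}-\frac12<0$, so
\[
A_n\Delta(y_n)+R^2\Lambda_n\le\Delta(y_0)+9R^2\Lambda_0+A_n\big(540L_0R^2\theta^2+27\theta RV+6\theta RM\big).
\]
The expression in parentheses is at most $\Err$, because $R\theta=(N\theta)r$ and $N\theta\ge1$.
\end{proof}

\begin{lemma}\label{lem:contract}
Consider an epoch with $1/N\le\beta\le1$, $n\ge1/\theta$ and $n\ge2000(N\theta)^2\log(14/\beta)$. Its output $y$ satisfies
\[
\Delta(y)\le19\beta Ne^{-\theta n/4}\big(\Delta(y_0)+\varepsilon_N\big)+8000(N\theta)^2\varepsilon_N.
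\]
\end{lemma}
\begin{proof}
Let $\Err$ be as in Lemma~\ref{lem:potential}, and note that $14\Err\le8000(N\theta)^2\varepsilon_N$. By convexity and the choice of $b_i$ for the calls that form $\bar g$,
\[
\Delta(y_0)\le\ip{\nabla f(y_0)}{y_0-\xs}\le3R\norm{\bar g}+\frac{6RM}n\le3R\norm{\bar g}+\Err.
\]
This settles the case $\bar g=0$. Otherwise, we have $R^2\Lambda_0=\beta R\norm{\bar g}$ and $A_n\ge1$, so Lemma~\ref{lem:potential} gives
\begin{equation}\label{eq:dichotomy}
A_n\Delta(y_n)+R^2\Lambda_n\le12R\norm{\bar g}+2A_n\Err.
\end{equation}
If $R\norm{\bar g}\le A_n\Err$, then $\Delta(y_n)\le14\Err$ and we are done.

Suppose instead that $R\norm{\bar g}>A_n\Err$. Then \eqref{eq:dichotomy} gives $\Lambda_n\le14\Lambda_0/\beta$. By \eqref{eq:u}, every clipped iteration multiplies $\Lambda_t^2$ by at least
\[
1+\frac1{400(N\theta)^2}\ge\exp\Big(\frac1{500(N\theta)^2}\Big).
\]
So at most $1000(N\theta)^2\log(14/\beta)\le n/2$ iterations are clipped. Every other iteration multiplies $A_t$ by $1+\theta\ge e^{\theta/2}$, whence $A_n\ge e^{\theta n/4}$. Lemma~\ref{lem:potential} now gives
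\[
\Delta(y_n)\le e^{-\theta n/4}\big(\Delta(y_0)+9\beta R\norm{\bar g}\big)+\Err.
\]
By Lemma~\ref{lem:smooth}(c), $R\norm{\bar g}\le Nr(\norm{\nabla f(y_0)}+V)\le2N(\Delta(y_0)+\varepsilon_N)$. The claim follows because $\beta N\ge1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
An epoch makes at most $3n$ calls, so the round of size $N$ makes at most $N+18000N+36000N$ calls. All rounds up to and including this one make at most $6\cdot10^4N$ calls. Since $T\ge C_0$, some round is completed within $T$ calls. Let $N=16^J$ be the size of the last such round. The next round is incomplete, so $T<6\cdot10^4\cdot16N<10^6N$. In particular $L_1R\le T/C_0\le N/40$, and Appendix~\ref{app:lemmas} applies.

We check the hypotheses of Lemma~\ref{lem:contract}. The conditions on $\beta$ and $n\ge1/\theta$ are clear. The fast epoch has $(N\theta)^2=N$, and $2000\log14\le6000$. For slow epoch $j$, we have $\log(14N)\le3(J+1)\le3\cdot2^J$, and so
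\[
2000\cdot4^j\log(14N)\le6000\cdot\frac{8^j2^J}{2^j}\le\frac{6000N}{2^j}.
\]

Let $E_{J+1}$ be the gap after the fast epoch, and let $E_j$ be the gap after slow epoch $j$. The fast epoch has $\theta n/4=1500\sqrt N$. Lemmas~\ref{lem:warm} and~\ref{lem:contract} give
\[
E_{J+1}\le19Ne^{-1500\sqrt N}\cdot11N^{3/2}e^{\sqrt N/20}\varepsilon_N+8000N\varepsilon_N\le8001N\varepsilon_N.
\]
Each slow epoch has $\beta N=1$ and $\theta n/4=1500$, so
\[
E_j\le\frac{E_{j+1}}{16}+8001\cdot4^j\varepsilon_N.
\]
Unrolling this recursion and using $N=16^J$,
\[
\Delta(\bar x_T)=E_0\le8001\varepsilon_N\Big(\frac N{16^{J+1}}+\sum_{j=0}^J4^{-j}\Big)\le12000\,\varepsilon_N.
\]
Since $r=R/N\le10^6R/T$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:prob}(a) with $k=\log(3/\delta)\ge1$, and note that $T+k\le2Tk$. With probability at least $1-\delta$, we get $V+M\le4\sigma\sqrt{Tk}$. Substitute this into Proposition~\ref{prop:path}.
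\end{proof}

\section{Proof of Theorem~\ref{thm:heavy}}

Part (a) follows from Proposition~\ref{prop:path} and Lemma~\ref{lem:prob}(b). For part (b), we may assume $\sigma>0$, since otherwise the trimmed oracle is exact. From $\log(T/(4k))\ge1$ and $\log(4k)\le2k$ we get
\[
m\le3+\frac{6k}{\log(T/(4k))}\le9k.
\]
Let $c=\sigma(T/k)^{1/p}$. In this proof, $i$ indexes the at most $T$ raw samples, and $b_i$ is the vector attached to the trimmed call that draws sample $i$. Call sample $i$ an \emph{outlier} if $\norm{\xi_i}>c$ and an \emph{inlier} otherwise. Let $\xi_i'=\xi_i$ for inliers and $\xi_i'=0$ for outliers.

\paragraph{A good event.}
Put $Y_i=\min\{1,\norm{\xi_i}^2/c^2\}$ and $X_i=\ip{\xi_i'}{b_i}/c\in[-1,1]$. Assumption~\ref{as:heavy} and $\E_i\xi_i=0$ give
\[
\E_iX_i^2\le\E_iY_i\le\frac{\sigma^p}{c^p}=\frac kT,\qquad|\E_iX_i|\le\frac{\E_i\norm{\xi_i-\xi_i'}}c\le\frac kT.
\]
Since $e^x\le1+x+x^2$ on $[-1,1]$, each of $\E_ie^{Y_i}$, $\E_ie^{X_i}$ and $\E_ie^{-X_i}$ is at most $e^{2k/T}$. By Ville's inequality, with probability at least $1-3e^{-k}$,
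\begin{equation}\label{eq:good}
\sum_iY_i\le3k\qquad\text{and}\qquad\max_l\Big|\sum_{i\le l}X_i\Big|\le3k.
\end{equation}
Each sample is an outlier with conditional probability at most $k/T$. A given batch therefore has at least $m/2$ outliers with probability at most $2^m(k/T)^{m/2}\le e^{-k}/T$. So with probability at least $1-4e^{-k}\ge1-\delta$, the bounds \eqref{eq:good} hold and inliers form a strict majority of every batch. We work on this event. By \eqref{eq:good}, there are at most $3k$ outliers in total.

\paragraph{The effect of trimming.}
In a batch drawn at $x$, the ball of radius $2c$ around any inlier contains all inliers. The chosen ball thus has radius at most $2c$. It contains an inlier, so $\norm{\mu-\nabla f(x)}\le3c$. Inliers then add distances of at most $4c$ to the list, and hence $\tau\le4c$ at all times.

Write the $i$th sample after trimming as $\nabla f(x)+\xi_i'+\eta_i$. There are three cases.
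\begin{itemize}
\item An outlier ends within $8c$ of $\mu$, whether or not it is replaced. So $\norm{\eta_i}\le11c$.
\item An inlier that is kept has $\eta_i=0$.
\item For an inlier that is replaced, $\norm{\eta_i}$ is the distance it added to the list, which lies in $(0,4c]$.
\end{itemize}
Fix an integer $j\ge0$ and consider the samples whose distance lies in $(2c\,2^{-j},4c\,2^{-j}]$. From the $(3k+1)$th of them on, we have $\tau>2c\,2^{-j}$, so they are kept. Thus at most $3k$ of them are replaced, and
\[
\sum_i\norm{\eta_i}\le3k\cdot11c+3k\sum_{j\ge0}4c\,2^{-j}=57kc.
\]

\paragraph{Conclusion.}
The noise of a trimmed call is the mean of $\xi_i'+\eta_i$ over its batch. Let $\widetilde V$ and $\widetilde M$ be the quantities \eqref{eq:VM} for the trimmed calls. By Jensen's inequality, \eqref{eq:good} and $m\le9k$,
\[
\widetilde V\le\Big(\frac1m\sum_i\norm{\xi_i'}^2\Big)^{1/2}+\frac{57kc}m\le c\sqrt{\frac{3k}m}+\frac{57kc}m\le\frac{63kc}m,\qquad\widetilde M\le\frac{60kc}m.
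\]
Apply Proposition~\ref{prop:path} with $\lfloor T/m\rfloor\ge T/(2m)\ge C_0(1+L_1R)$ calls. Its noise term is at most $CRkc/T=C\sigma R(k/T)^{1-1/p}$. \qed

\section{Proof of Theorem~\ref{thm:distance}}

\paragraph{Part (a).}
Suppose that some method meets the bound with probability at least $2/3$ on all such instances. Let $x_0=0$ and $h=\log\cosh$, so that $|h'|\le1$, $0\le h''\le1$ and $h(1/2)>1/10$. For $D>2$, define
\[
f_1(x)=D^2h\Big(\frac{x-D}D\Big),\qquad f_2(x)=D^2h\Big(\frac{x-1}D\Big).
\]
Both functions are convex and $(1,0)$-smooth, with derivatives bounded by $D$.

On $f_1$ with exact gradients, we have $R_0=D$ and $\sigma=0$. The promised gap is $KD^2/T^2\le D^2/10$. So the method outputs $\bar x>D/2$ with probability at least $2/3$.

For $f_2$, use the oracle $f_1'(x)+4T\chi\,(f_2'(x)-f_1'(x))$, where $\chi$ is a fresh Bernoulli variable with mean $1/(4T)$. This oracle is unbiased, and its noise is bounded by $\sigma=8TD$. With probability at least $3/4$, all $T$ Bernoulli variables vanish and the method sees exact gradients of $f_1$. Hence $\bar x>D/2$ with probability at least $1/2$. In that case the gap on $f_2$ is at least $D^2h(1/2-1/D)$. Here $R_0=1$, so the promised gap is $K(1/T^2+8TD)$, which is smaller for large $D$. This is a contradiction.

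\paragraph{Part (b): the method.}
Let $R_j=2^{j-1}r_0$, $T_j=\lfloor T/(4j^2)\rfloor$ and $\hat x_0=x_0$. For $j=1,2,\dots$, as long as $T_j\ge C_0$, do the following.
\begin{enumerate}
\item Run Algorithm~\ref{alg:main} from $x_0$ with radius $R_j$ for $T_j$ calls, and let $o_j$ be its output. If $o_j=\hat x_{j-1}$, set $\hat x_j=o_j$ and go to the next $j$.
\item Let $\nu$ be the unit vector from $\hat x_{j-1}$ to $o_j$. Set $x_-=\hat x_{j-1}$ and $x_+=o_j$, and
\[
\ell_j=\lceil\log_2T_j\rceil,\qquad n_j=\lfloor T_j/\ell_j\rfloor,\qquad\tau_j=2\sigma\sqrt{\log(4T/\delta)/n_j}.
\]
\item Repeat $\ell_j$ times: average $n_j$ samples at the midpoint of $x_-$ and $x_+$. If the average has inner product at most $-\tau_j$ with $\nu$, move $x_-$ to the midpoint. Otherwise move $x_+$ there.
\item Set $\hat x_j=x_-$.
\end{enumerate}
The output $\bar x$ is the last $\hat x_j$. The number of calls is at most $\sum_j2T_j\le T$.

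\paragraph{Part (b): the analysis.}
By Lemma~\ref{lem:prob}(a) and a union bound, with probability at least $1-\delta/2$ every estimate of a directional derivative is accurate to within its $\tau_j$. On this event, $x_-$ moves only to points where the derivative along $\nu$ is nonpositive. By convexity, $f(\hat x_j)\le f(\hat x_{j-1})$ for all $j$.

Now take $j=\lambda$. Then $R\le R_j\le2R$ and $T_j\ge T/(8\lambda^2)\ge C_0(1+L_1R_j)$, so the method reaches this index. By Theorem~\ref{thm:main}, with probability at least $1-\delta/2$,
\[
\Delta(o_j)\le C\left(\frac{L_0R^2}{T_j^2}+\sigma R\sqrt{\frac{\log(2e/\delta)}{T_j}}\right).
\]
If the bisection is skipped, then $\hat x_j=o_j$ and we are done. Otherwise, the segment lies in $\ball(x_0,2R_j)$ and has length at most $4R_j$. At the end of the bisection, either $x_+=o_j$ or the derivative along $\nu$ at $x_+$ exceeds $-2\tau_j$. In both cases,
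\[
\Delta(x_+)\le\Delta(o_j)+8\tau_jR_j.
\]
Moreover $\norm{x_+-x_-}\le r:=4R_j/T_j$, and $L_1r\le1/40$. Convexity and Lemma~\ref{lem:smooth}(b,c) give
\[
\Delta(\hat x_j)\le\Delta(x_+)+r\norm{\nabla f(x_-)}\le\Delta(x_+)+\tfrac{21}{20}r\norm{\nabla f(x_+)}+2L_0r^2\le4\Delta(x_+)+5L_0r^2.
\]
Finally, $\tau_j\le C\lambda\sigma\log(T/\delta)/\sqrt T$ and $\Delta(\bar x)\le\Delta(\hat x_j)$. Combining these bounds proves part (b). \qed

\end{document}
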